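\documentclass[10pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Combinatorially Voronoi parallelohedra without enumeration]{Combinatorially Voronoi parallelohedra in dimension five: a proof without enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dutour Sikiri\'c, Garber and Magazinov proved that a five-dimensional parallelohedron is affinely Voronoi if and only if it is combinatorially Voronoi. Their proof is a computer verification for each of the $110\,244$ types of five-dimensional Voronoi parallelohedra. We give a direct proof that uses neither a computer nor a classification. If some dual 3-cell is a prism or a cube, we build the required quadratic form from the cells around it, and a count of parity classes shows that this form works for the whole tiling. Otherwise the form comes from the simple connectivity of the boundary of the parallelohedron.
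\end{abstract}

\maketitle

\section{Introduction}

{\it Parallelohedra} are the convex polytopes whose translates can tile $\RR^d$. By the work of Minkowski~\cite{Minkowski}, Venkov~\cite{Venkov} and McMullen~\cite{McMullen}, such a polytope $P$ has a center of symmetry, which we place at the origin, and belongs to a face-to-face tiling $\mathcal T(P)$ by its translates. The tiles are $P+p$, where $p$ runs over a lattice $\Lambda(P)$.

The basic examples are the Dirichlet--Voronoi polytopes of lattices. They are called {\it Voronoi parallelohedra}, and their affine images are said to be {\it affinely Voronoi}. Voronoi~\cite{Voronoi} expected that there are no other examples.

\begin{conjecture}
All parallelohedra are affinely Voronoi.
\end{conjecture}

The following combinatorial counterpart of this property is taken from~\cite{DGM}.

\begin{definition}\label{def:equiv}
Parallelohedra $P$ and $P'$ are {\it equivalent} if the face posets of $\mathcal T(P)$ and $\mathcal T(P')$ admit an isomorphism whose action on the centers of tiles is a linear isomorphism $\Lambda(P)\to\Lambda(P')$. A parallelohedron equivalent to a Voronoi parallelohedron is {\it combinatorially Voronoi}.
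\end{definition}

Delaunay~\cite{Del} settled the conjecture for $d\le 4$. In higher dimensions it is known under various restrictions on the tiling, see~\cite{Voronoi, Zhit, Ordine, GGM, Garber_roots}. Our subject is the following theorem of Dutour Sikiri\'c, Garber and Magazinov~\cite{DGM}.

\begin{theorem}\label{thm:main}
In dimension five, a parallelohedron is affinely Voronoi if and only if it is combinatorially Voronoi.
\end{theorem}

The proof in~\cite{DGM} starts from the computer classification~\cite{DGSW} of the $110\,244$ types of five-dimensional Voronoi parallelohedra. For each type, a second computation verifies the homological condition of Garber, Gavrilyuk and Magazinov~\cite{GGM}. The full conjecture for $d=5$ was proved later by Garber~\cite{Garber5}, see also~\cite{GM}. This does not give a second proof of Theorem~\ref{thm:main}, because~\cite{Garber5} relies on that theorem to handle parallelohedra with a free direction.

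We prove Theorem~\ref{thm:main} by hand, using only the facts recalled above and the basic properties of Delaunay tessellations. The goal is a symmetric bilinear form that sends the facet vectors to the facet normals. We slice the Delaunay cells into layers parallel to a fixed product of segments and triangles, and construct the form one layer at a time. In dimension five a prism or a cube has codimension two. Two steps therefore determine the form, and the cells around the prism or the cube represent so many parity classes that nothing else has to be checked.

Several ingredients are not new. The reformulation through a bilinear form is Voronoi's method of canonical scaling~\cite{Voronoi} in the version of Deza and Grishukhin~\cite{DG}. The argument on the boundary of $P$ goes back to Voronoi and Zhitomirskii~\cite{Zhit}, and we phrase it with the gain function as in~\cite{GGM}. The case without prisms and cubes is contained in a theorem of Ordine~\cite{Ordine}, which we reprove in our easier setting. Parity classes and the distinction between prisms, cubes and the other dual 3-cells are also central in~\cite{Garber5}. What we add is the extension step of Lemma~\ref{lem:two-steps} and the argument of Section~\ref{sec:five}.

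The plan of the paper is as follows.

Section~\ref{sec:dual} collects the properties of dual cells and gives a criterion for $P$ to be affinely Voronoi.

Section~\ref{sec:layers} introduces layers and constructs forms locally.

In Section~\ref{sec:global} we split Theorem~\ref{thm:main} into two cases and treat the one without prisms and cubes.

Section~\ref{sec:five} treats the other case, and Section~\ref{sec:conclusion} contains an open question.

\section{The dual complex of a combinatorially Voronoi parallelohedron}\label{sec:dual}

Let $P$ be a combinatorially Voronoi parallelohedron in $V=\RR^d$, $d\ge4$, and let $\Lambda:=\Lambda(P)$. The linear isomorphism of Definition~\ref{def:equiv} transfers to $V$ a Euclidean metric in which the dual complex of $\mathcal T(P)$ is the Delaunay tessellation of $\Lambda$. This metric is auxiliary: $P$ need not be a Dirichlet--Voronoi polytope for it.

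Explicitly, call a subset of $\Lambda$ a {\it cell} if it consists of all lattice points nearest to some point of $V$. The faces, the dimension and the relative interior of a cell are those of its convex hull. The cells form a face-to-face tiling of $V$ with vertex set $\Lambda$, invariant under lattice translations and under $x\mapsto -x$. The map
\[
D\mapsto F(D):=\bigcap_{p\in D}(P+p)
\]
is an inclusion-reversing bijection from the cells to the non-empty faces of $\mathcal T(P)$, and $\dim F(D)=d-\dim D$.

For two points $p,p'$ of a cell, let $D(p,p')$ be the smallest cell containing both. Then $(P+p)\cap(P+p')=F(D(p,p'))$. This face is symmetric about $\frac12(p+p')$, so it contains that point in its relative interior.

The elements of $\Lambda/2\Lambda$ are called {\it parity classes}, or simply {\it classes}. The next lemma is well known, compare~\cite[Section~3]{Garber5}.

\begin{lemma}\label{lem:parity}
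Let $p,p'$ lie in a cell, let $r,r'$ lie in a cell, and let $p-p'\equiv r-r' \pmod{2\Lambda}$. Then $D(p,p')=D(r,r')+t$, where $t=\frac12(p+p'-r-r')\in\Lambda$.
\end{lemma}

\begin{proof}
Both cells contain $\frac12(p+p')$ in their relative interiors.
\end{proof}

In particular, the points of a cell lie in distinct classes. A 2-cell thus has at most four vertices. If it has four, its diagonals lie in one class and so have a common midpoint. Since cells are inscribed in spheres, every 2-cell is a triangle or a rectangle. From now on an edge, a triangle or a rectangle always means a cell.

A vector $v$ is a {\it facet vector} if $\{0,v\}$ is an edge. Let $n(v)\in V^*$ be the linear functional equal to $1$ on the facet $P\cap(P+v)$, so that $n(-v)=-n(v)$. For distinct facet vectors $u,v$ we have
\begin{equation}\label{eq:normals}
n(u)(u)=2,\quad n(u)(v)<2,\quad\text{and}\quad n(u)(v)=0 \ \text{ if $\{0,u,v,u+v\}$ is a rectangle.}
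\end{equation}
The first two relations hold because $\frac12v$ is the center of its facet. The third holds because $\frac12(u+v)$ lies in all four tiles.

By a {\it form} we mean a symmetric bilinear form $Q$ on $V$, not necessarily definite. We write $Qv:=Q(v,\cdot)\in V^*$ and $Q[v]:=Q(v,v)$. Two forms {\it agree} on a set $U$ if $Qu=Q'u$ for all $u\in U$. A linear map $N:U\to V^*$ on a subspace $U$ extends to a form as soon as it is symmetric, i.e., $N(u)(v)=N(v)(u)$ for all $u,v\in U$.

\begin{definition}
A form $Q$ {\it fits} a facet vector $v$ if $Qv$ is a positive multiple of $n(v)$. It {\it fits} a cell if it fits the vectors of all its edges. A class is {\it good} for $Q$ if it contains the difference of two points of a cell that $Q$ fits, and {\it bad} otherwise.
\end{definition}

\begin{lemma}\label{lem:triangle}
Let $\{0,u,v\}$ be a triangle.
\begin{enumerate}
\item The functionals $n(u)$, $n(v-u)$, $n(-v)$ satisfy a linear relation with positive coefficients, unique up to a factor.
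\item Some form $Q$ fits the triangle, is positive definite on its plane, and has $Q(u,v)>0$.
\item A form that fits two sides agrees on this plane with a positive multiple of $Q$. In particular, it fits the third side.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Assertion (1)} holds because the three tiles surround their common $(d-2)$-face with dihedral angles less than $\pi$.

\noindent{\bf Assertion (2).} By (1), some linear map $N$ on the plane sends each side to a positive multiple of its normal. For a common point $o$ of the three tiles, the numbers
\[
N(u)\bigl(o-\tfrac u2\bigr),\qquad N(v-u)\bigl(o-\tfrac{u+v}2\bigr),\qquad N(-v)\bigl(o-\tfrac v2\bigr)
\]
vanish. Their sum is $\frac12\bigl(N(u)(v)-N(v)(u)\bigr)$, so $N$ extends to a form $Q$. By~\eqref{eq:normals}, $n(u)(v)=2-n(u)(u-v)$ lies strictly between $0$ and $n(u)(u)$. Hence $0<Q(u,v)<Q[u]$, and similarly $Q(u,v)<Q[v]$.

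\noindent{\bf Assertion (3).} We may assume that the two sides are $u$ and $v$. If $Q'u=\lambda Qu$ and $Q'v=\mu Qv$, then $\lambda Q(u,v)=Q'(u,v)=\mu Q(u,v)$, so $\lambda=\mu$.
\end{proof}

\begin{lemma}\label{lem:equidistant}
Let $p,p'$ lie in a cell, and let the class of $p-p'$ be good for $Q$. Then $Q$ fits $D(p,p')$, and $Q[o-p]=Q[o-p']$ for all $o\in(P+p)\cap(P+p')$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:parity}. If $\{r,r'\}$ is an edge of $D(p,p')$, then both $o$ and $\frac12(r+r')$ lie in the facet $(P+r)\cap(P+r')$. So $Q(r'-r,2o-r-r')=0$, that is, $Q[o-r]=Q[o-r']$. It remains to join $p$ to $p'$ by edges.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\phi$ be an odd map from the set of facet vectors to a real vector space. If $\phi$ sums to zero around every triangle, then it extends to a linear map on $V$.
\end{lemma}

\begin{proof}
Being odd, $\phi$ also sums to zero around every rectangle. Since $V$ is simply connected, $\phi$ sums to zero along every closed edge path. Its sum along a path from $0$ to $p$ is then an additive function of $p\in\Lambda$.
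\end{proof}

We can now state the criterion. It applies, in particular, to any form that fits all facet vectors.

\begin{proposition}\label{prop:criterion}
Let a form $Q$ fit a set of facet vectors spanning $V$. Assume that no $d$-cell can be split into non-empty parts $S$ and $S'$ so that all classes represented in $S-S'$ are bad. Then $P$ is affinely Voronoi.
\end{proposition}

\begin{proof}
Let $o=F(D)$ be a vertex of the tiling. By the assumption and Lemma~\ref{lem:equidistant}, $Q[o-p]$ is the same for all $p\in D$. Hence $Q[o]=Q[o-v]$ at every vertex $o$ of the facet $P\cap(P+v)$. So $Qv$ is constant on this facet, and $Qv=s(v)n(v)$ for some real $s(v)$.

By Lemma~\ref{lem:triangle}(1), $s$ has the same sign on the three sides of any triangle. Put $\phi(v):=0$ if $s(v)>0$, and $\phi(v):=v$ otherwise. By Lemma~\ref{lem:linear} the map $\phi$ is linear. It vanishes on a spanning set, so $s(v)>0$ for all $v$.

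The facet $P\cap(P+v)$ has centroid $\frac12v$. The divergence theorem therefore gives constants $\omega_v>0$ such that $x=\sum_v\omega_v\,n(v)(x)\,v$ for all $x\in V$. Consequently,
\[
Q[x]=\sum_v\omega_v\,s(v)\,\bigl(n(v)(x)\bigr)^2>0\qquad\text{for }x\neq0.
\]
Finally, $P$ is defined by the inequalities $Q[x]\le Q[x-v]$ over all facet vectors $v$. So it contains the Dirichlet--Voronoi polytope of $\Lambda$ in the metric $Q$. The two polytopes have equal volumes and hence coincide.
\end{proof}

\section{Layer approach}\label{sec:layers}

In this section $\tau$ is a cell that is a segment, a triangle, a rectangle, a triangular prism or a parallelepiped (a {\it cube}, for short). After a translation, $0\in\tau$ and $\tau=\tau_1+\dots+\tau_k$, where the {\it factors} $\tau_i$ are segments or triangles with a vertex at $0$. They span mutually orthogonal subspaces $V_i$, because the quadrangular faces of $\tau$ are rectangles. Let $\Lambda_i$ be the lattice generated by $\tau_i$, and put $V_0:=\bigoplus V_i$ and $\Lambda_0:=\bigoplus\Lambda_i$.

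The $\Lambda_0$-translates of the cells $\pm\tau$ tile $V_0$, so $\Lambda\cap V_0=\Lambda_0$. Moreover, $\tau-\tau$ meets every class of $\Lambda_0/2\Lambda_0$.

\begin{definition}
The {\it height} of a lattice point is its image in the lattice $L:=\Lambda/\Lambda_0$. A {\it layer} of a cell is the set of all its points of one height. A {\it cover} of $\tau$ is a cell that has $\tau$ as a facet.
\end{definition}

\begin{lemma}\label{lem:layers}
The following assertions hold for every cell.
\begin{enumerate}
\item Each layer $X$ is a translate of $X_1+\dots+X_k$, where $X_i$ is a face (possibly improper) of $\tau_i$ or of $-\tau_i$.
\item The heights of distinct layers are distinct modulo $2L$.
\item Each edge inside a layer is a translate of an edge of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
A layer consists of the points of a coset of $\Lambda_0$ that are nearest to a given point. Since $\bigoplus\Lambda_i$ is an orthogonal sum, such a set is a translate of a sum of Delaunay cells of the lattices $\Lambda_i$. This gives (1). If two points of a cell have the same height modulo $2L$, their difference is congruent modulo $2\Lambda$ to a vector of $\tau-\tau$. Now (2) and (3) follow from Lemma~\ref{lem:parity}.
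\end{proof}

For $\ell\in V_0^*$ and a layer $X$, let $X^\ell$ be the face of $X$ on which $\ell$ is maximal. We call $\ell$ {\it generic} if it vanishes on no edge vector of $\tau$. In that case $X^\ell$ is a point. If the layers $A,B,\dots$ of a cell have affinely independent heights, then $A^\ell\cup B^\ell\cup\cdots$ is a face of the cell. Indeed, $\ell$ extends to a functional on $V$ with the same maximum on all these layers. (This is the familiar description of the faces of a Cayley polytope.)

\begin{lemma}\label{lem:spread}
Let $Q$ fit $\tau$, and let $A\cup B$ be a cell with two layers $A$ and $B$. If some class represented in $B-A$ is good, then $Q$ fits $A\cup B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:layers}(3), $Q$ fits the edges inside the layers. By Lemma~\ref{lem:equidistant}, it fits at least one edge joining $A$ to $B$. These joining edges are the sets $A^\ell\cup B^\ell$ with generic $\ell$. When $\ell$ crosses a single hyperplane $\ell(e)=0$, where $e$ is an edge vector of $\tau$, there are three possibilities. The edge stays the same, or moves to the opposite side of a rectangle, or moves to another side of a triangle whose third side is $\pm e$. In each case $Q$ still fits it, by Lemma~\ref{lem:triangle}(3).
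\end{proof}

The heights in a cover lie on a line, so by Lemma~\ref{lem:layers}(2) a cover has exactly two layers, $\tau$ and $X$. The vectors of the edges from $\tau$ to $X$ are called {\it lateral}. Let $W$ be the linear space parallel to $F(\tau)$. If $Q$ fits $\tau$, then $Qe$ vanishes on $W$ for all $e\in V_0$. For a lateral vector $v$, on the other hand, $n(v)|_W$ is a non-zero normal to the facet $F(\tau\cup X)$ of $F(\tau)$.

\begin{lemma}\label{lem:one-step}
Every cover $\tau\cup X$ is fitted by some form.
\end{lemma}

\begin{proof}
{\bf Case $k=1$.} If $X$ is a translate of $\tau$, there is only one lateral vector $v$. Take a form $N$ fitting $\tau$, restrict it to $V_0$ and put $N(v):=n(v)$. This map is symmetric by~\eqref{eq:normals}. If $\tau$ is a segment and $X$ is a point, use Lemma~\ref{lem:triangle}.

Otherwise $\tau$ is a triangle, and the cover is a tetrahedron, a pyramid over a rectangle or an octahedron. In each case there are exactly three lateral vectors $v_1,v_2,v_3$. They are linearly independent, their differences are the sides of $\tau$, and each $\{0,v_i,v_j\}$ is a triangle. Choose positive multiples $N(v_i)$ of $n(v_i)$ so that, for $j=2,3$, the pair $N(v_1),N(v_j)$ comes from a form fitting $\{0,v_1,v_j\}$. Then all three $N(v_i)$ have the same non-zero restriction to $W$. A form fitting $\{0,v_2,v_3\}$ also takes equal restrictions to $W$ on $v_2$ and $v_3$, so after scaling it takes the values $N(v_2),N(v_3)$. Hence $N(v_i)(v_j)=N(v_j)(v_i)$ for all $i,j$, and $N$ extends to the required form.

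\noindent{\bf Case $k>1$.} Fix a generic $\ell$ and put $v:=X^\ell-\tau^\ell$. Replacing $\ell$ by zero on $V_i$ gives a face that covers a translate of $\tau_i$ and has $v$ as a lateral vector. Let $Q_i$ fit this face, with $Q_iv=n(v)$. Put $N(e):=Q_ie$ for $e\in V_i$, and $N(v):=n(v)$. By~\eqref{eq:normals}, $N(e)(e')=0$ whenever $e\in V_i$, $e'\in V_j$ and $i\ne j$. So $N$ is symmetric and extends to a form, which fits the cover by Lemma~\ref{lem:spread}.
\end{proof}

\begin{remark}
Call an index $i$ {\it free} for $X$ if $X_i$ is a translate of $\tau_i$. Then a lateral vector $v$ spans a rectangle with each edge of $\tau_i$. So a form $Q$ fitting the cover satisfies $Q(V_i,v)=0$, as well as $Q(V_i,V_j)=0$ for $j\neq i$. We may therefore multiply $Q$ on $V_i$ by any positive number, keeping its values on $v$ and on the other $V_j$. The new form still fits the cover. We call this a {\it free rescaling}.
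\end{remark}

Now let $\sigma$ be a cell that has $\tau$ as a face of codimension two. It contains exactly two covers $\tau\cup X$ and $\tau\cup Y$, whose heights we denote by $x$ and $y$. By Lemma~\ref{lem:layers}(2), $\sigma$ has at most one further layer $Z$. The height $z$ of $Z$ is congruent to $x+y$ modulo $2L$ and lies in the open cone spanned by $x$ and $y$. In particular,
\begin{equation}\label{eq:cone}
z\ne\pm(x-y).
\end{equation}
We say that $\sigma$ has a {\it transversal parallelogram} if $Z$ exists and $p+p_z=p_x+p_y$ for some $p\in\tau$, $p_x\in X$, $p_y\in Y$ and $p_z\in Z$.

\begin{lemma}\label{lem:two-steps}
If $\sigma$ has three layers or has a transversal parallelogram, then some form fits $\sigma$.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ fit $\tau\cup X$ and $\tau\cup Y$ respectively. They are proportional on each $V_i$. We will adjust them so that
\begin{equation}\label{eq:glue}
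\begin{gathered}
\text{$Q$ and $Q'$ agree on $V_0$, and}\\
\text{$Q(u,v)=Q'(u,v)$ for some $u\in X-\tau$ and $v\in Y-\tau$.}
\end{gathered}
\end{equation}
Then some form $R$ agrees with $Q$ on $V_0+\RR u$ and with $Q'$ on $V_0+\RR v$, and so fits both covers.

Let $I$ be the set of indices that are free neither for $X$ nor for $Y$. Agreement on $V_i$ for $i\notin I$ can be achieved by free rescalings. For $i\in I$ choose $\ell_i\in V_i^*$ that is maximized on an edge of $\tau_i$, but at a single point of $X_i$ and at a single point of $Y_i$. If $\tau_i$ is a segment, take $\ell_i=0$. If $\tau_i$ is a triangle, take one of the three outer normals to its sides; each of $X_i$ and $Y_i$ excludes at most one of them.

\smallskip
\noindent{\bf Case 1: three layers.} Take a generic $\ell$ that is close to $\ell_i$ on $V_i$ for all $i\in I$. The points $\tau^\ell,X^\ell,Y^\ell$ form a triangle with sides $u:=X^\ell-\tau^\ell$ and $v:=Y^\ell-\tau^\ell$. Both $Q(u,v)$ and $Q'(u,v)$ are positive by Lemma~\ref{lem:triangle}, so we can scale $Q'$ to make them equal.

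Let $i\in I$. Replacing $\ell$ by $\ell_i$ on $V_i$ gives a tetrahedral face that contains our triangle and an edge with vector $e\in V_i$. By Lemma~\ref{lem:one-step}, some form $Q''$ fits this tetrahedron. Scale it so that $Q''u=Qu$. Then $Q''(u,v)=Q'(u,v)$, whence $Q''v=Q'v$. Lemma~\ref{lem:triangle}(3), applied to the triangles with sides $e,u$ and $e,v$, gives $Qe=Q''e=Q'e$. So $Q$ and $Q'$ agree on $V_i$, and free rescalings complete~\eqref{eq:glue}.

The form $R$ fits $u$ and $v$, hence $u-v$. By Lemma~\ref{lem:spread} it fits the face $X\cup Y$, and thus all of $\sigma$.

\smallskip
\noindent{\bf Case 2: $p+p_z=p_x+p_y$.} The heights form a parallelogram, so $Y\cup Z$ and $X\cup Z$ are faces. Since $p_z-p_y=p_x-p$, Lemma~\ref{lem:spread} shows that any form fitting $\tau\cup X$ fits $Y\cup Z$. Similarly, any form fitting $\tau\cup Y$ fits $X\cup Z$. For a generic $\ell$ put
\[
u:=X^\ell-\tau^\ell,\qquad v:=Y^\ell-\tau^\ell,\qquad \delta:=\tau^\ell+Z^\ell-X^\ell-Y^\ell\in V_0.
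\]
The closed edge path $\tau^\ell X^\ell Z^\ell Y^\ell$ has sides $u$, $u+\delta$, fitted by $Q$, and sides $v$, $v+\delta$, fitted by $Q'$. If $\ell(\delta)>0$, the diagonal $\tau^\ell Z^\ell$ cuts it into two triangular faces of $\sigma$. To see this, extend $\ell$ so that it takes equal values at the three vertices of one of the triangles. If $\ell(\delta)<0$, the same holds for the diagonal $X^\ell Y^\ell$.

Suppose that $I\ne\varnothing$, and let $i\in I$. When $\ell|_{V_i}$ passes through $\ell_i$, the point $\tau^\ell$ moves by an edge vector $e$, the point $Z^\ell$ moves by $e$ or stays, and $X^\ell,Y^\ell$ stay. So the component $\delta_i\in V_i$ of $\delta$, which depends only on $\ell|_{V_i}$, is not always zero. Choose $\ell$ so that $\delta_i\ne0$ for all $i\in I$, and perturb it so that $\ell(\delta)\ne0$. By Lemma~\ref{lem:triangle}(1), each of the two triangles gives an expression for the normal corresponding to the diagonal. Thus for some $\kappa,\kappa'>0$ we get two proportional functionals:
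\begin{align*}
Qu+\kappa Q'(v+\delta)\quad&\text{and}\quad Q(u+\delta)+\kappa'Q'v &&\text{if }\ell(\delta)>0,\\
Qu-\kappa Q'v\quad&\text{and}\quad Q(u+\delta)-\kappa'Q'(v+\delta) &&\text{if }\ell(\delta)<0.
\end{align*}
On $W$ the functionals $Q\delta$ and $Q'\delta$ vanish. The restrictions of $Qu$ and $Q'v$ to $W$ are linearly independent, being normals to two adjacent facets of $F(\tau)$. Hence $\kappa=\kappa'$ and the two functionals are equal, which means that $Q\delta=\kappa Q'\delta$. Replace $Q'$ by $\kappa Q'$ and evaluate at $\delta_i$. We get $Q[\delta_i]=Q'[\delta_i]>0$, so $Q$ and $Q'$ agree on $V_i$ for all $i\in I$.

Whether or not $I$ is empty, free rescalings now make $Q$ and $Q'$ agree on $V_0$. The center $m$ of the transversal parallelogram lies in all four of its tiles. By Lemma~\ref{lem:equidistant}, $Q[m-p]=Q[m-p_x]$, which says that $Q(p_x-p,p_y-p)=0$. In the same way $Q'(p_x-p,p_y-p)=0$, and~\eqref{eq:glue} holds.

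The form $R$ fits both covers, and therefore $Y\cup Z$ and $X\cup Z$. Any remaining edge joins $\tau$ to $Z$ or $X$ to $Y$. Among the functionals maximized exactly on this edge, choose one whose restriction $\ell$ to $V_0$ is generic. Then $\ell(\delta)\neq0$, and the edge is the diagonal considered above. So $R$ fits it by Lemma~\ref{lem:triangle}(3).
\end{proof}

For a layer $A\ne\tau$ of $\sigma$, let $[A]$ denote the set of classes represented in $A-\tau$. The last lemma of this section describes the cells without a transversal parallelogram.

\begin{lemma}\label{lem:unique}
Assume that $\sigma$ has no transversal parallelogram, and let $w$ be the difference of two points of any cell. If the class of $w$ belongs to $[A]$, then $w$ or $-w$ belongs to $A-\tau$.
\end{lemma}

\begin{proof}
Let $w\equiv a-p$ with $a\in A$ and $p\in\tau$. By Lemma~\ref{lem:parity}, $w=r-r'$ for some $r,r'\in\sigma$ with $r+r'=a+p$. If one of $r,r'$ lies in $\tau$ or in $A$, then the other lies in $A$ or in $\tau$ respectively, and we are done. Otherwise $p,r,a,r'$ lie in four distinct layers and form a transversal parallelogram.
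\end{proof}

\section{Global results}\label{sec:global}

We divide the main theorem according to the 3-cells that occur.

\begin{theorem}\label{thm:no-prism}
Let $P$ be combinatorially Voronoi of dimension $d\ge4$. If no cell is a triangular prism or a cube, then $P$ is affinely Voronoi.
\end{theorem}

\begin{theorem}\label{thm:prism}
Let $P$ be combinatorially Voronoi of dimension $5$. If some cell is a triangular prism or a cube, then $P$ is affinely Voronoi.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An invertible linear map taking $P$ to a Voronoi parallelohedron identifies the two tilings and the two lattices, so it is an equivalence. The converse is the union of Theorems~\ref{thm:no-prism} and~\ref{thm:prism}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-prism}]
We first assign to every 2-cell a {\it scaling}, that is, a map $v\mapsto Qv$ on its edge vectors, defined up to a positive factor. For a triangle, let $Q$ be any form that fits it. For a rectangle $\tau$, let $Q$ be any form that fits one of its covers. We must check that the latter choice does not matter.

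By the assumption and Lemma~\ref{lem:layers}(1), every cover of $\tau$ is a pyramid. Applying Lemma~\ref{lem:triangle}(3) to its four triangles, we see that all forms fitting one pyramid give the same scaling. Two covers that correspond to adjacent facets of $F(\tau)$ lie in a common 4-cell. If this cell has a fourth layer $Z$, then $[Z]$ contains the classes of all vectors of $X-Y$, because $\tau$ meets every class of $\Lambda_0/2\Lambda_0$. So there is a transversal parallelogram, by Lemma~\ref{lem:unique} and~\eqref{eq:cone}. In either case Lemma~\ref{lem:two-steps} gives one form fitting both pyramids. Since $\dim F(\tau)\ge2$, any two facets of $F(\tau)$ are connected by a chain of adjacent facets. Thus the scaling is well defined. The scalings are invariant under lattice translations and under $x\mapsto-x$.

Suppose that the facets of $P$ with vectors $u$ and $v$ share a $(d-2)$-face. Write the scaling of the corresponding 2-cell as $Qu=\alpha n(u)$ and $Qv=\beta n(v)$, and define the {\it gain} $g(u,v):=\beta/\alpha$. By Lemma~\ref{lem:one-step} every 3-cell is fitted by a form, and this form induces the scalings of all its 2-faces. So the product of the gains around any $(d-3)$-face of $P$ equals $1$. As $\partial P$ is simply connected, there is a positive function $s$ on facet vectors with $g(u,v)=s(v)/s(u)$.

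Since $g(-u,-v)=g(u,v)$, the ratio $s(-v)/s(v)$ is constant. It equals its own inverse, so it is $1$. Therefore $N(v):=s(v)n(v)$ is odd. Moving each vertex of a 2-cell to the origin in turn, we see that $N$ restricts to the scaling of that cell. By Lemma~\ref{lem:linear}, $N$ extends to a linear map $V\to V^*$.

The skew form $N(x)(y)-N(y)(x)$ vanishes on the plane of every 2-cell. A skew form that vanishes on three hyperplanes with linearly independent normals is zero. By induction on dimension, it vanishes on the linear space parallel to any cell, and hence on $V$. So $N$ is a form fitting all facet vectors, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Parity classes in dimension five}\label{sec:five}

This section proves Theorem~\ref{thm:prism}. Let $d=5$ and let $\tau$ be a prism or a cube. Let $b$ be the vector of a segment factor of $\tau$. If $\tau$ is a prism, denote its triangular factor by $T$, and use the subscript $T$ for the corresponding index.

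The face $F(\tau)$ is a polygon. Its sides correspond to the covers $\tau\cup X$, whose heights $x$ we call {\it rays}. Its vertices correspond to the 5-cells containing $\tau$, and the projections of these cells tile a neighborhood of the origin in the plane $V/V_0$. So the rays go once around the origin, any two consecutive rays $x,y$ make an angle less than $\pi$, and they determine a 5-cell $\sigma(x,y)$.

There are eight parity classes over each of the four elements of $L/2L$. We group them into {\it pairs} $\{w,w+b\}$. The classes over $0$ are good for every form that fits $\tau$. For a layer $A\ne\tau$ of any $\sigma(x,y)$, Lemma~\ref{lem:layers}(1) gives the following description of $[A]$.
\begin{equation}\label{eq:classes}
\parbox{0.85\textwidth}{The set $[A]$ consists of all eight classes over the height of $A$, unless $\tau$ is a prism and $A_T$ is a point. In that case exactly one pair is missing.}
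\end{equation}

\begin{lemma}\label{lem:count}
Let a form fit two consecutive covers of $\tau$. Each of the following conditions implies that $P$ is affinely Voronoi.
\begin{enumerate}
\item[(a)] All bad classes lie over a single element of $L/2L$.
\item[(b)] Over each element of $L/2L$, the bad classes are contained in one pair.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of the two covers span $V$. By Proposition~\ref{prop:criterion}, it suffices to rule out a splitting of a 5-cell into parts $S,S'$ with only bad classes in $S-S'$. The cell has at most four layers by Lemma~\ref{lem:layers}(2). Each layer lies in one part, because the classes over $0$ are good.

Under (a), each part is a single layer. So the cell has dimension at most $4$.

Under (b), take a layer $A$ and a point $p$ of the other part. The classes in $A-p$ belong to one pair. By Lemma~\ref{lem:parity}, $A$ is then a point or an edge with vector $\pm b$. So the cell lies on four parallel lines, and again has dimension at most $4$.
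\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prism}]
If some $\sigma(x,y)$ has a transversal parallelogram, take a form fitting it by Lemma~\ref{lem:two-steps}. The classes in $[X]$, $[Y]$ and $[Z]$ are good, so (b) holds by~\eqref{eq:classes}.

From now on we assume that no $\sigma(x,y)$ has a transversal parallelogram, so that Lemma~\ref{lem:unique} is available. Let $A,A'\neq\tau$ be layers of such cells. We claim the following.
\begin{equation}\label{eq:opposite}
\parbox{0.85\textwidth}{If the heights of $A$ and $A'$ are distinct but congruent modulo $2L$, then they are opposite, and $[A]\cup[A']$ consists of all eight classes.}
\end{equation}
Indeed, $[A]$ and $[A']$ intersect by~\eqref{eq:classes}, so the heights are opposite by Lemma~\ref{lem:unique}. If the union misses a class, then $[A]=[A']$, the cell $\tau$ is a prism, and $A_T,A'_T$ are points. Lemma~\ref{lem:unique} then gives $\tau-A'\subseteq A-\tau$. Projecting along $b$, we find a translate of $T$ inside a translate of $-T$, which is impossible.

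Rays are non-zero modulo $2L$, and consecutive rays are distinct modulo $2L$. So there are two cases.

\smallskip
\noindent{\bf Case 1: the rays represent two elements of $L/2L$.} By~\eqref{eq:opposite}, the rays are $x,y,-x,-y$. The cells $\sigma(x,y)$ and $\sigma(x,-y)$ cannot both have a fourth layer, since the two heights would be congruent, but neither equal nor opposite. So one of these cells has three layers and is fitted by a form. By~\eqref{eq:classes} and Lemma~\ref{lem:spread}, this form also fits the two opposite covers. By~\eqref{eq:opposite}, all classes over $x$ and over $y$ are good, and (a) holds.

\smallskip
\noindent{\bf Case 2: the rays represent three elements of $L/2L$.} Then every $\sigma(x,y)$ has three layers. Indeed, suppose that it has a fourth layer $Z$, and let $\tau\cup Z'$ be a cover whose ray is congruent to the height $z$ of $Z$. By~\eqref{eq:opposite}, the class of any vector of $X-Y$ lies in $[Z]\cup[Z']$. Lemma~\ref{lem:unique} gives $x-y=\pm z$, contrary to~\eqref{eq:cone}. So each $\sigma(x,y)$ is fitted by a form $Q_{xy}$.

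Suppose that, for some $\sigma(x,y)$ and some cover $\tau\cup Z$, a class represented in $X-Y$ belongs to $[Z]$. Then $Q_{xy}$ fits $\tau\cup Z$ by Lemma~\ref{lem:spread}, and (b) holds. We may therefore assume that
\begin{equation}\label{eq:disjoint}
\text{$X-Y$ has no class in $[Z]$, for every $\sigma(x,y)$ and every cover $\tau\cup Z$.}
\end{equation}

We show that no two rays are opposite. Let $z$ and $-z$ be rays with layers $Z$ and $Z'$. By~\eqref{eq:opposite} and~\eqref{eq:disjoint}, of any two consecutive rays one is $\pm z$. So the rays are $z,x,-z,y$ in cyclic order, where $y\equiv x+z\pmod{2L}$. By~\eqref{eq:disjoint}, all classes in $X-Z$ and $X-Z'$ belong to the pair missing from $[Y]$. Hence $\tau$ is a prism, and all points of $Z\cup Z'$ are congruent modulo $2\Lambda+\ZZ b$. But then $[Z]\cup[Z']$ has only six classes, contrary to~\eqref{eq:opposite}.

Thus there are exactly three rays $x,y,z$, and any two of them are consecutive. By~\eqref{eq:disjoint}, each of $[X],[Y],[Z]$ misses a class. So $\tau$ is a prism and $X_T,Y_T,Z_T$ are points. Pick lateral vectors $u_x,u_y,u_z$ of the three covers, and scale $Q_{xy},Q_{yz},Q_{zx}$ to agree on $V_T$.

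The vector $u_x$ lies in a triangle with a side of $T$. By Lemma~\ref{lem:triangle}(3), the two forms fitting $\tau\cup X$ agree on $u_x$. For the same reason they then agree on $b$, unless $b$ is free for $X$. The same holds for $Y$ and $Z$. If $b$ is free for both $X$ and $Y$, we may rescale $Q_{xy}$ on $b$ while keeping its values on $V_T$, $u_x$ and $u_y$, so that it still fits both covers. The same applies to the other two forms. Hence we may assume that all three forms agree on $V_0$.

Now the functional $Q_{xy}u_z$ coincides with $Q_{yz}u_z=Q_{zx}u_z$ on $V_0$, on $u_y$ and on $u_x$, by the symmetry of the forms. These span $V$, so $Q_{xy}$ fits $u_z$. By Lemma~\ref{lem:spread} it fits all three covers, and (b) holds.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The argument above can replace the computation of~\cite{DGM} wherever Theorem~\ref{thm:main} is needed, in particular in~\cite{Garber5}. It bypasses the two homological conditions that were verified in~\cite{DGM}, and does not reprove them.

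The assumption $d=5$ is used only in Section~\ref{sec:five}. There it makes $F(\tau)$ a polygon and leaves just four possible heights modulo $2L$. For $d=6$ the face $F(\tau)$ is three-dimensional, and one would need to control cells lying three steps above $\tau$. This suggests the following question, which is closely related to the problems posed in~\cite{DGM}.

\begin{problem}
Is every combinatorially Voronoi parallelohedron of dimension $d\ge6$ affinely Voronoi?
\end{problem}

\end{document}
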